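# Beating One Half for Pairwise Maximin Shares with Submodular Valuations

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the *pairwise maximin share* (PMMS) for indivisible goods. An allocation is $\alpha$-PMMS if each agent receives an $\alpha$ fraction of what she could secure by pooling her bundle with that of any other agent, cutting the pool in two, and choosing last. For subadditive valuations the best possible ratio is exactly $1/2$. For submodular valuations the best ratio is open, and to our knowledge no guarantee above $1/2$ was known, even for coverage valuations.

We show that $1/2$ is not the answer. For any number of agents with monotone submodular valuations, all goods can be allocated so that the allocation is $0.51$-PMMS. Such an allocation can be found in randomized polynomial time with value queries. The algorithm is a local search on a modified Nash welfare, in which each agent evaluates her bundle as if every good but one could be lost at random. We do not determine the optimal ratio, which now lies between $0.51$ and $2/3$.

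## 1 Introduction

Estates, course seats and donated equipment must often be divided without money. Since the goods cannot be cut, someone may envy someone else in every allocation. A more attainable benchmark comes from cut-and-choose: an agent should get what she could guarantee by proposing a partition and picking last. This is the maximin share of Budish [4]. Caragiannis et al. [6] proposed applying the test to every pair of agents and the goods that the pair holds, which gives the *pairwise maximin share*.

Much of the work on this notion assumes additive valuations. Goods are often substitutes, however. A second laptop adds little to the first, and two courses may cover the same material. Submodular valuations are the standard model of such diminishing returns. They make PMMS harder to satisfy, because a duplicate adds nothing to an agent's value but lets her put the same value on both sides of a cut.

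One guarantee holds very generally. Every allocation that is envy-free up to one good is $1/2$-PMMS for subadditive valuations, and for that class $1/2$ cannot be improved. The recent paper [1], which studies the worst-case PMMS ratio across valuation classes, leaves its value open for submodular and for coverage valuations. The first question is whether these classes allow anything better than $1/2$.

The two standard tools, envy-freeness and Nash welfare, do not answer this question even when they are combined.

**Example 1.1.** There are four goods $a,b,c,d$ and two agents with coverage valuations
$$v_1(S)=\mathbf 1[S\cap\{a,b\}\ne\emptyset]+(1-\epsilon)\,\mathbf 1[S\cap\{c,d\}\neq\emptyset],\qquad v_2(S)=|S\cap\{c,d\}|.$$
The allocation $(\{a,b\},\{c,d\})$ is envy-free and maximizes $v_1v_2$. Every maximizer gives agent 1 value $1$. Her share is $2-\epsilon$, as witnessed by the cut $\{a,c\},\{b,d\}$.

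Moving $c$ to agent 1 makes the allocation exactly PMMS. To prefer this move, an objective must notice that $b$ duplicates $a$, although $b$ contributes nothing to anyone's value. We design such an objective.

### 1.1 Results

Our main result, Theorem 3.1, gives a complete $0.51$-PMMS allocation for any number of agents with monotone submodular valuations, in randomized polynomial time. It separates submodular from subadditive valuations. The theorem falls short of finding the exact ratio, and Proposition 4.1 records the upper bound of $2/3$.

The construction rests on the *anchored value* of a bundle. An agent chooses one good to keep for sure, keeps each other good with probability $4/5$, and takes the expected value of what remains. We locally maximize the product of anchored values, using two kinds of moves: one agent gives another either a single good, or all her goods but one.

Each kind of move supplies one half of the proof. If the guarantee fails for a pair and no single good can be moved profitably, then the other agent's bundle is dominated by two goods of nearly equal importance. In that case she can profitably keep one of the two and hand over everything else.

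### 1.2 Additional Related Works

For additive valuations, maximum Nash welfare gives $0.618$-PMMS [6], and Kurokawa [12] obtained $(\sqrt{17}-1)/4$. Amanatidis et al. [2] relate PMMS to relaxations of envy-freeness, including the factor $1/2$ for envy-freeness up to one good. Byrka et al. [5] show that exact PMMS allocations can fail to exist beyond additive valuations; see [1] for later nonexistence results. Barman and Verma [3] obtain exact PMMS for matroid rank valuations when goods may be left unallocated. For two agents PMMS is the ordinary maximin share, so the upper bounds of $1/2$ by Ghodsi et al. [10] and $2/3$ by Kulkarni et al. [11] carry over.

We also use several existing techniques. Transferring goods against a Nash product is the method of [6]. Garg et al. [9] run local search on a product of modified submodular valuations, and analyze it with prices given by marginal losses. Filmus and Ward [8] guide local search by the expected value of a random subset, which rewards redundancy. Our objective differs in that it exempts one good from the sampling, and the proof depends on moving this exemption between goods.

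## 2 Preliminaries

There are $n$ agents and a set $M$ of $m$ goods. We write $A+g$ for $A\cup\{g\}$, $A-g$ for $A\setminus\{g\}$, and $v(g)$ for $v(\{g\})$. Each agent has a valuation $v_i:2^M\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$. Unless stated otherwise it is monotone and *submodular*, meaning that $v_i(A+g)-v_i(A)$ does not increase as $A$ grows. A *coverage* valuation associates a subset of a weighted universe with each good, and values a bundle at the weight of the union. Algorithms access valuations through value queries.

**Pairwise Maximin Shares.** An allocation is a partition $(A_1,\dots,A_n)$ of all of $M$. For $U\subseteq M$, let
$$\mu_i(U)=\max_{S\subseteq U}\min\{v_i(S),\,v_i(U\setminus S)\}.$$
The allocation is *$\alpha$-PMMS* if $v_i(A_i)\ge\alpha\,\mu_i(A_i\cup A_j)$ for all $i\ne j$.

**Random Subsets.** We use a standard sampling inequality (compare [7]). Let $f$ be monotone and submodular. If a random set $R$ always contains $t$, and contains each good of $Y$ with probability at least $\theta$, then
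$$\mathbb E f(R)\ \ge\ \theta f(Y)+(1-\theta)f(t).\tag{1}$$
To see this, order $Y+t$ with $t$ first. Each later good belongs to $R$ with probability at least $\theta$. When it does, its marginal value over its predecessors in $R$ is at least its marginal value over all its predecessors. Summing gives $\mathbb Ef(R)\ge f(t)+\theta(f(Y+t)-f(t))$.

Throughout, $\theta=4/5$ and $\delta=10^{-4}/m$.

## 3 Pairwise Maximin Shares for Submodular Valuations

**Theorem 3.1.** *Every instance with monotone submodular valuations has a $0.51$-PMMS allocation. For any $\gamma\in(0,1)$, one can be found with probability at least $1-\gamma$ in time polynomial in $n$, $m$ and $\log(1/\gamma)$, using value queries.*

We first introduce the objective and the algorithm. We then prove the theorem, leaving one numerical lemma to Section 3.4.

### 3.1 Key Ingredient of the Construction: the Anchored Value

**Definition 3.2.** For $g\in A$, let $R(A,g)$ contain $g$, and contain each good of $A-g$ independently with probability $\theta$. The *anchored value* associated with a valuation $v$ is
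$$u(A)=\max_{g\in A}\ \mathbb E\,v(R(A,g)),\qquad u(\emptyset)=0.$$
A maximizing good is called an *anchor* of $A$.

By (1) and monotonicity,
$$\theta\,v(A)\le u(A)\le v(A),\qquad u(A)\ge v(g)\ \text{ for all } g\in A.\tag{2}$$

In Example 1.1, the product of anchored values is $1\cdot1.8$. After $c$ moves, agent 1 can anchor it, and she retains one of $a,b$ with probability $0.96$. The product becomes $(1.96-\epsilon)\cdot1$ for small $\epsilon$, so the move is an improvement.

The next two lemmas describe the receiving and the giving side of a transfer. Their proofs are in Appendix A.

**Lemma 3.3.** *Let $A$ have anchor $a$, and let $w(X)=v(A\cup X)-v(A)$.*

1. *For $h\notin A$, we have $u(A+h)\ge u(A)+\theta w(h)$.*
2. *Let $Y$ be disjoint from $A$, let $t\in Y$, and let $T\subseteq(A-a)\cup Y$. Then*
$$u(A\cup Y)\ \ge\ \theta u(A)+\theta v(T)-\theta^2v(A)+(1-\theta)w(t).$$

Part 2 moves the anchor from $a$ to $t$. This costs little when a valuable set $T$ avoids $a$, and a violated share always supplies such a set.

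**Lemma 3.4.** *Let $B$ have anchor $c$, and suppose that $u(B)=1$. There are prices $p_h\ge0$ for $h\in B$, with $\sum_hp_h\le1$ and $u(\{c\})\ge p_c$, such that every $h\in B-c$ satisfies*
$$p_h\le\theta p_c,\qquad u(\{h\})\ge \frac{p_h}{\theta},\qquad u(B-h)\ge1-p_h,\qquad u(B-c)\ge1-p_c+\frac{p_h}{4}.$$

The last inequality says that giving away the anchor costs less than its price, since another good can take its place.

### 3.2 Construction of the Allocation

A *move* from agent $j$ to agent $i$ transfers a set $X\subseteq A_j$ with $|X|=1$ or $|A_j\setminus X|=1$. Its *gain* is
$$\frac{u_i(A_i\cup X)\,u_j(A_j\setminus X)}{u_i(A_i)\,u_j(A_j)}.$$

> **Algorithm 1: Anchored Local Search**
>
> 1. Join agent $i$ to good $g$ if $v_i(g)>0$. Among the matchings of maximum size, choose one with the largest product of values. Let $N^+$ be the set of matched agents.
> 2. Give each agent in $N^+$ her matched good. Give all remaining goods to one agent in $N^+$.
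> 3. Estimate the gain of every move between two agents of $N^+$ to within a factor $e^{\delta/4}$. If some estimate exceeds $e^{\delta/2}$, make that move and repeat this step. Otherwise output the allocation.

If $N^+$ is empty, then all valuations vanish and any allocation will do. We assume that it is nonempty.

Call an allocation *stable* if agents in $N^+$ have positive value, all other agents have empty bundles, and every move within $N^+$ has gain at most $1+\delta$.

**Lemma 3.5.** *With probability at least $1-\gamma$, Algorithm 1 outputs a stable allocation in time polynomial in $n$, $m$ and $\log(1/\gamma)$.*

*Proof.* Let $\Lambda$ be the product of values in the matching, and let $k=|N^+|$. By (2), the product $\prod_{i\in N^+}u_i(A_i)$ is initially at least $\Lambda$. Whenever it is positive, the most valuable goods of the bundles form a matching of size $k$. Since $u_i(A_i)\le m\max_{g\in A_i}v_i(g)$, the product never exceeds $m^k\Lambda$.

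Suppose that all estimates are accurate. Then each executed move has gain at least $e^{\delta/4}$, so there are at most $4k\ln m/\delta$ of them. At termination every move has gain at most $e^{3\delta/4}\le1+\delta$.

It remains to obtain the estimates. The variable $v(R(A,g))$ lies in $[0,v(A)]$ and has mean at least $\theta v(A)$. By Hoeffding's inequality, $O(\delta^{-2}\log(1/\gamma'))$ samples estimate this mean within a factor $e^{\delta/16}$, except with probability $\gamma'$. Maximizing over $g$ estimates $u(A)$ within the same factor, and a gain involves four such values. Only polynomially many means are needed, so a union bound finishes the proof. ∎

### 3.3 Proof of Theorem 3.1

Write $\varphi(p)=p/(1-p)$. The following lemma extracts two dominant goods from the inequalities for single-good moves.

**Lemma 3.6.** *Let $B=C\cup D$ be a partition into nonempty sets, with $c\in C$. Let the numbers $p_h\ge0$ satisfy $\sum_{h\in B}p_h\le1$, and $p_h\le\theta p_c$ for $h\neq c$. Let $d$ have the largest price in $D$, and put*
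$$x=p_c,\qquad y=p_d,\qquad \sigma_C=\sum_{h\in C-c}\varphi(p_h),\qquad \sigma_D=\sum_{h\in D-d}\varphi(p_h).$$
*Suppose that*
$$\varphi(y)+\sigma_D>0.768,\tag{3}$$
$$\frac1{1-x+y/4}+\sigma_C>1.768.\tag{4}$$
*Then $x>0.525$, $y>0.42$, and $\sigma_C,\sigma_D<0.0425$.*

**Proof of Theorem 3.1.** By Lemma 3.5, it suffices to show that every stable allocation is $0.51$-PMMS. Fix agents $i\ne j$.

**Step 1: Unmatched Agents.** If $j\notin N^+$, then $A_j$ is empty and $\mu_i(A_i\cup A_j)\le v_i(A_i)$.

Suppose that $j\in N^+$, $i\notin N^+$ and $\mu_i(A_j)>0$. Then $A_j$ contains two goods of positive value to $i$. Match each agent of $N^+$ to a good of positive value in her own bundle. One of the two goods remains free for $i$, which contradicts the maximality of the matching. Hence $i$ has share zero.

We may therefore assume that $i,j\in N^+$. Write $A=A_i$ and $B=A_j$. Scale the two valuations so that $v_i(A)=1$ and $u_j(B)=1$. This affects neither gains nor the PMMS ratio, and it gives $u_i(A)\le1$.

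Suppose for a contradiction that $A\cup B$ has a partition $(S,T)$ with
$$v_i(S),\ v_i(T)>100/51.$$
Let $a$ be an anchor of $A$ for agent $i$, and name the parts so that $a\notin T$. Let $c$ be an anchor of $B$ for agent $j$, with prices $p_h$ from Lemma 3.4. Of the sets $S\cap B$ and $T\cap B$, let $C$ be the one containing $c$, and let $D$ be the other.

The function $w(X)=v_i(A\cup X)-1$ is subadditive, and both $w(C)$ and $w(D)$ exceed $49/51$. Thus $D$ is nonempty, and
$$\sum_{h\in C}\theta w(h)>0.7686,\qquad\sum_{h\in D}\theta w(h)>0.7686.\tag{5}$$
Define $d,x,y,\sigma_C,\sigma_D$ as in Lemma 3.6.

**Step 2: Moving a Single Good.** By Lemma 3.3(1) and $u_i(A)\le1$, receiving $h$ multiplies the anchored value of $i$ by at least $1+\theta w(h)$. Stability gives
$$(1+\theta w(h))\,u_j(B-h)\le1+\delta.$$
For $h\ne c$, Lemma 3.4 now yields
$$\theta w(h)\le(1+\delta)\varphi(p_h)+\delta.\tag{6}$$
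Sum (6) over $D$. By (5) and $m\delta=10^{-4}$,
$$\varphi(y)+\sigma_D>\frac{0.7685}{1.0001}>0.768.$$
This is (3), and in particular $y>0$. For the anchor, Lemma 3.4 gives $u_j(B-c)\ge1-x+y/4$, so
$$\theta w(c)\le(1+\delta)\Big(\frac1{1-x+y/4}-1\Big)+\delta.$$
Adding (6) for all $h\in C-c$ gives (4) in the same way.

Lemma 3.6 therefore applies, and it has two consequences. First, Lemma 3.4 gives
$$u_j(\{c\})\ge x>0.525,\qquad u_j(\{d\})\ge y/\theta>0.525.\tag{7}$$
Second, by (5) and (6), each $t\in\{c,d\}$ satisfies
$$\theta w(t)>0.7686-1.0001\cdot0.0425-0.0001>0.725.\tag{8}$$

**Step 3: Moving All Goods but One.** Exactly one of $c,d$ lies in $T$. Call it $t$, and call the other $s$. Consider the move that transfers $Y=B-s$ to agent $i$.

Since $T$ contains neither $a$ nor $s$, we have $T\subseteq(A-a)\cup Y$. Also $(1-\theta)w(t)=\theta w(t)/4>0.181$ by (8). Lemma 3.3(2) gives
$$u_i(A\cup Y)>0.8\,u_i(A)+0.8\cdot\frac{100}{51}-0.64+0.181>0.8\,u_i(A)+1.109\ge1.909\,u_i(A).$$
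Agent $j$ keeps $\{s\}$. By (7), the gain of the move exceeds
$$1.909\cdot0.525>1.002>1+\delta.$$
This contradicts stability. ∎

### 3.4 The Remaining Piece: Two Goods Carry Most of the Price

We now prove Lemma 3.6. Since $\varphi$ is convex, a sum $\sum\varphi(p_h)$ is large only if the prices are concentrated. The total price is too small for either side to spread it out.

**Proof of Lemma 3.6.** Let $q=\sum_{h\in C-c}p_h$ and $P=\sum_{h\in D}p_h$, so that $x+q+P\le1$. We use two elementary bounds. If some prices have sum $r<1$, then their $\varphi$-values sum to at most $\varphi(r)$. If they have sum $r$ and each is at most $b<1$, then their $\varphi$-values sum to at most $r/(1-b)$.

**Step 1: The Total Price of $D$ Is Large.** By (3),
$$P>0.768\,(1-y).\tag{9}$$
Since $y\le P$, this gives $P>0.768/1.768>0.43438$. It also gives $y>1-P/0.768$, and hence
$$P+\frac y4>\frac14+\Big(1-\frac1{3.072}\Big)P>0.5429.$$
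As $1-x\ge P+q$, inequality (4) implies
$$\frac1{0.5429+q}+\sigma_C>1.768.\tag{10}$$

**Step 2: The Good $c$ Dominates $C$.** We have $x+q<0.566$. Every $h\in C-c$ has $p_h\le\frac45x$, so $p_h\le\frac49(x+p_h)<0.26$. We exclude two ranges of $q$.

- If $0.26\le q\le0.566$, then the left side of (10) is at most $1/(0.5429+q)+q/0.74$. This function is convex, and its endpoint values are below $1.60$ and $1.67$.
- If $0.035\le q\le0.26$, then the left side is at most $1/(0.5429+q)+\varphi(q)$. This function is convex, and its endpoint values are below $1.767$ and $1.60$.

Both cases contradict (10). Hence $q<0.035$ and $\sigma_C\le\varphi(q)<0.0363$. Rearranging (4),
$$x>\frac y4+1-\frac1{1.768-\sigma_C}>\frac y4+0.4225.\tag{11}$$

**Step 3: The Good $d$ Dominates $D$.** Since $\sigma_C<0.0363$ and $\sigma_C\le3q$,
$$\frac1{1.768-\sigma_C}\le\frac1{1.768}+\frac{\sigma_C}3<0.5657+q.$$
The first inequality of (11) then gives $x+q>y/4+0.4343$, so
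$$P<0.5657-y/4.\tag{12}$$
Together with (9), this implies $y>0.26$. By (12), the prices in $D-d$ sum to less than $0.5657-1.25y$. Thus (3) implies
$$\varphi(y)+\varphi(0.5657-1.25y)>0.768.$$
The left side is convex on $[0.26,0.42]$, with endpoint values below $0.67$ and $0.767$. Therefore $y>0.42$.

It follows that $\sigma_D\le\varphi(0.0407)<0.0425$. Finally, (11) gives $x>0.5275$. ∎

## 4 Limits on the Approximation Ratio

The next proposition places Theorem 3.1 between the known barriers. The constants $1/2$ and $2/3$ are not new [2, 10, 11]. We include short proofs in Appendix B to make the separation self-contained.

**Proposition 4.1.**

1. *For monotone subadditive valuations, a $1/2$-PMMS allocation always exists, and no larger ratio can be guaranteed.*
2. *For coverage valuations, no ratio above $2/3$ can be guaranteed.*

**Corollary 4.2.** *The optimal PMMS ratios for submodular and for coverage valuations lie in $[0.51,\,2/3]$. Both are strictly larger than the optimal ratio for subadditive valuations.*

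## 5 Conclusions and Open Problems

We have shown that diminishing returns allow a better pairwise maximin guarantee than subadditivity alone. The guarantee holds for any number of agents, allocates every good, and is reached by a polynomial-time local search.

The main remaining problem is the exact ratio. Our constant is not optimized, but we do not expect tuning $\theta$ to bring it near $2/3$. The upper bound uses only two agents, and instances with more agents might lower it. It would also be interesting to know whether coverage valuations allow a better ratio than general submodular ones, and whether the algorithm can be made deterministic.

## References

[1] Sharp nonexistence threshold and constant-surplus lifting for pairwise maximin share. arXiv:2612.14349, 2026.

[2] G. Amanatidis, G. Birmpas, and E. Markakis. Comparing approximate relaxations of envy-freeness. *IJCAI*, 2018.

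[3] S. Barman and P. Verma. Existence and computation of maximin fair allocations under matroid-rank valuations. *AAMAS*, 2021.

[4] E. Budish. The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. *Journal of Political Economy*, 2011.

[5] J. Byrka, F. Malinka, and T. Ponitka. Probing EFX via PMMS: (Non-)existence results in discrete fair division. Preprint, 2025.

[6] I. Caragiannis, D. Kurokawa, H. Moulin, A. D. Procaccia, N. Shah, and J. Wang. The unreasonable fairness of maximum Nash welfare. *ACM Transactions on Economics and Computation*, 2019.

[7] U. Feige, V. S. Mirrokni, and J. Vondrák. Maximizing non-monotone submodular functions. *SIAM Journal on Computing*, 2011.

[8] Y. Filmus and J. Ward. Monotone submodular maximization over a matroid via non-oblivious local search. *SIAM Journal on Computing*, 2014.

[9] J. Garg, E. Husić, W. Li, L. A. Végh, and J. Vondrák. Approximating Nash social welfare by matching and local search. *STOC*, 2023.

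[10] M. Ghodsi, M. HajiAghayi, M. Seddighin, S. Seddighin, and H. Yami. Fair allocation of indivisible goods: Improvements and generalizations. *EC*, 2018.

[11] P. Kulkarni, R. Kulkarni, and R. Mehta. Maximin share allocations for assignment valuations. *AAMAS*, 2023.

[12] D. Kurokawa. *Fair Division in Game Theoretic Settings*. PhD thesis, Carnegie Mellon University, 2017.

[13] R. J. Lipton, E. Markakis, E. Mossel, and A. Saberi. On approximately fair allocations of indivisible goods. *EC*, 2004.

## Appendix A: Missing Proofs in Section 3

### A.1 Proof of Lemma 3.3

For $A'\subseteq A$ and $X$ disjoint from $A$, submodularity gives
$$v(A'\cup X)\ge v(A')+w(X).\tag{13}$$

For part 1, keep $a$ as the anchor. The good $h$ is present with probability $\theta$, and by (13) it then adds at least $w(h)$.

For part 2, let $R=R(A\cup Y,t)$. Conditioned on $a\in R$, the set $R\cap A$ is distributed as $R(A,a)$. Apply (13), and apply (1) to the monotone submodular function $w$. Since $w(Y)\ge v(T)-v(A)$, we obtain
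$$\mathbb E[v(R)\mid a\in R]\ \ge\ u(A)+\theta\big(v(T)-v(A)\big)+(1-\theta)w(t).$$
Conditioned on $a\notin R$, each good of $T$ is still present with probability at least $\theta$, because $a\notin T$. By (1) and $v(t)\ge w(t)$,
$$\mathbb E[v(R)\mid a\notin R]\ \ge\ \theta v(T)+(1-\theta)w(t).$$
Averaging these bounds with weights $\theta$ and $1-\theta$ proves the claim. ∎

### A.2 Proof of Lemma 3.4

For $Z\subseteq B$, let $f(Z)=\mathbb E\,v(R(B,c)\cap Z)$. This function is monotone and submodular, with $f(\emptyset)=0$ and $f(B)=1$. Define
$$p_h=f(B)-f(B-h).$$
Submodularity gives $\sum_hp_h\le1$ and $p_h\le f(\{h\})$. In particular $p_c\le v(c)=u(\{c\})$. For $h\ne c$, we get $p_h\le\theta v(h)=\theta u(\{h\})$. Keeping $c$ as the anchor also gives $u(B-h)\ge f(B-h)=1-p_h$.

For the other two inequalities, fix $h\ne c$. Let $R'$ contain each good of $B\setminus\{c,h\}$ independently with probability $\theta$. Write $F_\emptyset,F_c,F_h,F_{ch}$ for the expected values of $R'$, $R'+c$, $R'+h$ and $R'+c+h$, respectively.

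Anchoring $c$ in $B$ yields $\theta F_{ch}+(1-\theta)F_c$, while anchoring $h$ yields $\theta F_{ch}+(1-\theta)F_h$. Since $c$ is optimal, $F_c\ge F_h$. Now $p_h=\theta(F_{ch}-F_c)$, and by submodularity
$$p_c=\theta(F_{ch}-F_h)+(1-\theta)(F_c-F_\emptyset)\ \ge\ F_{ch}-F_h\ \ge\ F_{ch}-F_c=\frac{p_h}\theta.$$

Finally, anchoring $h$ in $B-c$ gives
$$u(B-c)\ge F_h=f(B-c)+(1-\theta)(F_h-F_\emptyset)\ge1-p_c+(1-\theta)(F_{ch}-F_c)=1-p_c+\frac{p_h}4.\qquad∎$$

## Appendix B: Proof of Proposition 4.1

**Part 1.** For monotone valuations, there is an allocation in which, for all $i\ne j$ with $A_j\ne\emptyset$, some $g\in A_j$ satisfies $v_i(A_j-g)\le v_i(A_i)$ [13]. In any cut of $A_i\cup A_j$, one part avoids $g$. By subadditivity, that part is worth at most $v_i(A_i)+v_i(A_j-g)\le2v_i(A_i)$. The case $A_j=\emptyset$ is immediate.

For the upper bound, take two agents and goods $a,b,c,d$. Agent 1 values a set at $2$ if it contains $\{a,b\}$ or $\{c,d\}$. Agent 2 values it at $2$ if it contains $\{a,c\}$ or $\{b,d\}$. All other nonempty sets are worth $1$. These valuations are subadditive, and both shares equal $2$. Each pair wanted by agent 1 meets each pair wanted by agent 2, so some agent receives at most $1$.

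**Part 2.** Use three elements of unit weight. For agent 1, the goods $a,b,c,d$ cover $\{1,2\}$, $\{2,3\}$, $\{3\}$ and $\{1\}$, respectively. For agent 2, exchange the roles of $c$ and $d$.

The pairs worth $3$ to agent 1 are $\{a,b\},\{a,c\},\{b,d\}$. Those worth $3$ to agent 2 are $\{a,b\},\{a,d\},\{b,c\}$. Hence both shares equal $3$. No single good is worth $3$, and every pair in the first list meets every pair in the second. So in every allocation some agent receives at most $2$. ∎
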